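\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{obs}[theo]{Observation}

\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand{\domieq}{\succcurlyeq}
\newcommand{\CH}{\mathcal{CH}}
\newcommand{\eps}{\varepsilon}

\let\geq\geqslant
\let\leq\leqslant

\title{Spatial Skyline Points: Subquadratic Time in Space\\ and Optimal Time in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
  Let $P$ be a set of $n$ sites and $S$ a set of $m$ locations. A site
  is a skyline point if no other site is at least as close to all
  locations and strictly closer to one. Bhattacharya et al.\ compute
  the skyline points in the plane in time $O((n+m)\log(n+m))$ and ask
  for an extension to higher dimensions, where the known methods take
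  at least quadratic time. We give a deterministic algorithm for~$\R^3$
  with running time $O(n^{3/2+\eps}m^{1/4}+m\log n)$, which is
  $O((n+m)^{7/4+\eps})$. A near-linear bound in~$\R^3$ would give a
  near-quadratic algorithm for the min-plus matrix product. In the
  plane, we improve the running time to $O(n\log(hm)+m\log n)$, where
  $h$ is the number of skyline points, and prove that this is optimal
  for all $n$, $m$, and~$h$ in the algebraic computation tree model.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that a radio relay is to be mounted at one of $n$ admissible
sites~$P$ in a tall building, where it will serve sensors at
$m$~locations~$S$. However the sensors are prioritized, a site~$p$ can
be ruled out if another site~$q$ is at least as close to every sensor
and strictly closer to one. We then say that $q$ \emph{dominates}~$p$.
The sites that survive this test are the \emph{skyline points}, and
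finding them is known as a \emph{spatial skyline query}.

Most work on this problem concerns the plane, while our example is
three-dimensional. In~$\R^3$ there are two easy solutions. One tests
each pair of sites with an extreme-point query on the convex hull
of~$S$, in total time $O((n^2+m)\log m)$. The other solves $O(m)$
orthogonal range searching problems on the sites, in time $nm$ up to
logarithmic factors. Both are quadratic when $m$ is close to~$n$.

\paragraph{Prior Work.}

Skyline queries were brought to databases by B\"orzs\"onyi et
al.~\cite{bks}, and the spatial version is due to Sharifzadeh and
Shahabi~\cite{ss}. The early planar algorithms, such as that of Lee et
al.~\cite{lsah}, need at least quadratic time in the worst case.

The closest work to ours is by Bhattacharya, Bishnu, Cheong, Das,
Karmakar, and Snoeyink~\cite{bbcdks}. They show that the skyline points
in~$\R^d$ are the sites with non-empty cells in an additively weighted
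Voronoi diagram, whose distance function is defined by a polytope with
up to $m$~facets. For $d=2$ they obtain running time
$O((n+m)\log(n+m))$, using a sweep by Biniaz et al.~\cite{biniaz} that
builds on McAllister et al.~\cite{mks}. They leave the case $d>2$ open.

Agarwal, Katz, and Sharir~\cite{aks} recently studied weighted nearest
neighbors under convex distance functions in~$\R^3$, and answer
$n$~queries among $n$~sites in expected time $O(n^{3/2+\eps})$. Their
unit ball must have constant description complexity, so the result does
not apply to a polytope with $m$~facets. We know of no earlier
subquadratic bound for spatial skylines in~$\R^3$.

For two locations, the problem amounts to finding the maxima of a planar
point set. Kirkpatrick and Seidel~\cite{ks} showed that this takes time
$\Theta(n\log h)$ when there are $h$~maxima.

\paragraph{Results.}

Section~\ref{sec:prelim} collects notation and known tools. In
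Sections~\ref{sec:views} and~\ref{sec:algo} we prove our main result,
Theorem~\ref{theo:space}: for every $\eps>0$, the skyline points
in~$\R^3$ can be found in time
\[
  O\bigl(n^{3/2+\eps}m^{1/4}+m\log n\bigr).
\]
The algorithm even counts, for each site, the sites that dominate it.
It beats both easy solutions by a polynomial factor whenever
$m=n^{\alpha}$ with $2/3<\alpha<2$.

The difficulty is that the boundary of a convex range with many facets
may cross every cell of a partition tree. We therefore build the tree
first, and then cut the boundary of the convex hull of~$S$ into
about~$r^2$ patches that are adapted to the tree. At most nodes, a patch
behaves like a single location. It fails to do so at many scales only
for $O(n/r)$ sites, and only these are passed to a recursive call. The
patches can be treated independently because a halfspace meets the edge
graph of a polytope in a connected set.

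In Section~\ref{sec:plane} we determine the complexity of the planar
problem. It is $\Theta(n\log(hm)+m\log n)$ for inputs with at most
$h$~skyline points. The upper bound combines the algorithm
of~\cite{bbcdks} with output-sensitive techniques of Chan~\cite{chan}.

In Section~\ref{sec:hard} we reduce the min-plus product of two
$\nu\times\nu$ matrices to skyline problems of size~$O(\nu^2)$
in~$\R^3$. Any exponent below~$3/2$ would thus give a truly subcubic
min-plus algorithm. The first such algorithm, with exponent~$2.9995$,
was found only recently by Alman and Vassilevska Williams~\cite{avw};
see also Saha and Ye~\cite{sy}. Extending the planar bound
of~\cite{bbcdks} to~$\R^3$ would lower that exponent to~$2$. We do not
close the gap between $3/2$ and~$7/4$.

\section{Preliminaries}
\label{sec:prelim}

We work in the real RAM model and assume $n,m\geq2$. As
in~\cite{bbcdks}, we lift the sites to a paraboloid. For a site
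$p\in\R^d$ let
\[
  f_p(x)=p\cdot p-2\,p\cdot x=\|p-x\|^2-x\cdot x.
\]
We identify an affine function on~$\R^d$ with its coefficient vector
in~$\R^{d+1}$. The lifted sites~$f_p$ are then in \emph{convex
position}, by which we mean that they lie on the boundary of a convex
set with non-empty interior. For fixed $x\in\R^d$ and $y\in\R$, the
affine functions~$g$ with $g(x)=y$ form a hyperplane in~$\R^{d+1}$.

A point~$x$ is a \emph{witness} for the ordered pair of sites $(p,q)$ if
$f_p(x)<f_q(x)$. For a finite set $U\subset\R^d$, the \emph{witness
function} $\chi_U(p,q)$ is~$1$ if $U$ contains a witness for~$(p,q)$,
and~$0$ otherwise. It depends only on the convex hull~$\CH(U)$. We write
$q\domieq p$ if $\chi_S(p,q)=0$, so $q$ dominates~$p$ when $q\domieq p$
holds and $p\domieq q$ does not. If both hold, the two sites are
\emph{equivalent}. The equivalence classes can be found in time
$O(m+n\log n)$ by sorting the sites by the values of~$f_p$ on an affine
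basis of~$S$. If the class of~$p$ has $e(p)$ members, then the number of
sites dominating~$p$ is
\begin{equation}
  \label{eq:count}
  n-e(p)-\sum_{q\in P}\chi_S(p,q).
\end{equation}
For $Q\subseteq P$, the \emph{row sums} of a function~$\varphi$ on~$Q$
are the numbers $\sum_{q\in Q}\varphi(p,q)$, for $p\in Q$. Our goal
in~$\R^3$ is to compute the row sums of~$\chi_S$ on~$P$.

All sets~$U$ below have $O(m)$ points. We call $U$ \emph{searchable} if
the extreme values of an affine function on~$U$ can be found in time
$O(\log m)$. For $d\leq3$, the Dobkin--Kirkpatrick hierarchy~\cite{dk}
answers such queries in time $O(\log|U|)$ after $O(|U|\log|U|)$
preprocessing.

\begin{lem}
  \label{lem:reduce}
  If $d\leq3$ and $m>n^2$, then in time $O(m\log n)$ we can replace~$S$
  by a subset of $n^2$ locations without changing~$\chi_S$.
\end{lem}
\begin{proof}
  Split $S$ into $\lceil m/n^2\rceil$ groups of at most $n^2$ points,
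  and build the hierarchy for each. For every pair $(p,q)$, query all
  groups and keep one location minimizing $f_p-f_q$. Add arbitrary
  locations until there are~$n^2$.
\end{proof}

We need cuttings and simplicial partitions for points in convex
position. These are known, see Matou\v{s}ek~\cite{mat92} and Agarwal and
Matou\v{s}ek~\cite{am}, and we recall how the versions we use are
derived. Simplices are relatively open and may have any dimension. A
hyperplane \emph{crosses} a set if the set has points strictly on both
sides of it. In the next two lemmas, only the running times hide
constants depending on $r$ or~$t$.

\begin{lem}
  \label{lem:cutting}
  Let $D\in\{3,4\}$, let $\Delta$ be a full-dimensional simplex
  in~$\R^D$, and let $X\subset\Delta$ be a finite set in convex
  position. Let $H$ be a multiset of hyperplanes, and $r\geq2$ a
  constant. In time $O(|X|+|H|)$ we can cover~$X$ by
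  $O(r^{D-1}\log^Dr)$ disjoint simplices in~$\Delta$, each crossed by at
  most $|H|/r$ members of~$H$.
\end{lem}
\begin{proof}
  In linear time we compute a $(1/r)$-net~\cite{mat95}. This is a set of
  $O(r\log r)$ hyperplanes such that a simplex crossed by none of them
  is crossed by at most $|H|/r$ members of~$H$. Add the hyperplanes
  bounding~$\Delta$, form the bottom-vertex triangulation of the
  arrangement inside~$\Delta$, and keep the simplices that contain a
  point of~$X$.

  Slightly enlarge the convex set whose boundary contains~$X$. Each kept
  simplex then lies in the closure of a cell met by the new boundary. By
  the zone theorem of Aronov, Pellegrini, and Sharir~\cite{aps}, the
  cells met by a convex surface in an arrangement of $z$~hyperplanes
  have $O(z^{D-1}\log z)$ faces in total. For $D\leq4$, the
  triangulation of a cell has size linear in its number of faces.
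\end{proof}

\begin{lem}
  \label{lem:partition}
  Let $t\geq2$ be a constant, and $Q$ a set of $k\geq t$ sites
  in~$\R^3$. In time $O(k)$ we can split~$Q$ into at most $t$ classes of
  at most $2k/t$ sites, and enclose the lifted sites of each class in a
  simplex in~$\R^4$, such that every hyperplane crosses
  $O(t^{2/3}\log^2t)$ of these simplices.
\end{lem}
\begin{proof}
  The test set lemma~\cite{mat92} provides, in time~$O(k)$, a set~$H$ of
  $O(t^4)$ hyperplanes with the following property. If disjoint classes
  of at least $k/t$ points are enclosed in simplices, and each member
  of~$H$ crosses at most $\kappa_0$ of them, then every hyperplane
  crosses $O(\kappa_0+1)$ of them.

  We remove classes of $\lceil k/t\rceil$ sites one at a time,
  treating~$H$ as a multiset. When the remaining sites suffice for
  exactly $j\geq1$ more classes, we apply Lemma~\ref{lem:cutting} to
  them with $r=c_0j^{1/3}/\log^2t$. For a small absolute constant~$c_0$
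  this gives at most $j$ simplices, so one of them contains a full
  class. (If $r<2$, and for the leftover sites at the end, we use a
  simplex enclosing everything.) We then double the multiplicity of each
  member of~$H$ that crosses the chosen simplex. This multiplies $|H|$
  by $1+O(j^{-1/3}\log^2t)$. A member that crosses $\kappa_0$ simplices
  ends with multiplicity~$2^{\kappa_0}$, and so
  $\kappa_0=O(\log t+\sum_{j\leq t}j^{-1/3}\log^2t)=O(t^{2/3}\log^2t)$.
\end{proof}

\section{Decompositions of the witness function in~$\R^3$}
\label{sec:views}

We first express witness functions as sums of blocks. We then show how
to do this efficiently for all pairs outside a small set of heavy sites,
and for all pairs when the locations are coplanar. Finally, we give an
identity that splits a three-dimensional problem into independent
pieces, with a correction term that involves only coplanar sets.
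Throughout, $Q\subseteq P$ is a set of $k$~sites.

\subsection{Witnesses and blocks}

A \emph{block} is a product $A\times B$ of two subsets of~$Q$, and its
\emph{size} is $|A|+|B|$. A \emph{decomposition} of a function~$\varphi$
on~$Q$ is a list of blocks with signs~$\pm1$ whose signed indicator
functions add up to~$\varphi$ on $Q\times Q$. This is a signed form of
the biclique covers familiar from range searching. The row sums can be
read off in time linear in $k$ and the total size of the blocks.

The \emph{cost} of a decomposition with block sizes $k_1,k_2,\dots$ is
$\sum_ik_i^{5/3}$. We call~$\varphi$ \emph{cheap} if, for every $\eps>0$
and every~$Q$, a decomposition of cost $O(k^{5/3+\eps})$ can be computed
in time $O(k^{5/3+\eps}\log m)$, with constants independent of the input
points.

\begin{obs}
  \label{obs:cheap}
  We have:
  \begin{description}
  \item[\textmd{(i)}] for a point~$x$, the function $\chi_{\{x\}}$ is
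    cheap, and a decomposition of total size $O(k\log k)$ can be found
    in time $O(k\log k)$;
  \item[\textmd{(ii)}] sums, differences, and products of a constant
    number of cheap functions are cheap;
  \item[\textmd{(iii)}] if $U$ is the union of a constant number of
    sets~$U_i$ with cheap~$\chi_{U_i}$, then $\chi_U$ is cheap.
  \end{description}
\end{obs}
\begin{proof}
  For~(i), make a row copy and a column copy of every site~$p$. Sort the
  copies by~$f_p(x)$, placing column copies first in a tie. Then $x$ is
  a witness for $(p,q)$ exactly if the row copy of~$p$ precedes the
  column copy of~$q$. Build a balanced binary tree on this list. Each
  node contributes the block of the row copies in its left subtree and
  the column copies in its right subtree. The total size is
  $O(k\log k)$ and the cost is~$O(k^{5/3})$.

  For~(ii), only a product $\varphi\varphi'$ needs an argument. For each
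  block $A_i\times B_i$ of a decomposition of~$\varphi$,
  decompose~$\varphi'$ on $A_i\cup B_i$, intersect the resulting blocks
  with $A_i\times B_i$, and multiply the signs. The cost is
  $\sum_iO(k_i^{5/3+\eps})=O(k^\eps)\sum_ik_i^{5/3}=O(k^{5/3+2\eps})$,
  and the time is bounded in the same way.

  Claim~(iii) follows from $1-\chi_U=\prod_i(1-\chi_{U_i})$, since the
  constant~$1$ is a single block.
\end{proof}

The next lemma is the second easy solution from the introduction, and
will end our recursion. It uses inclusion--exclusion through the Euler
characteristic, in the manner of Naiman and Wynn~\cite{nw}.

\begin{lem}
  \label{lem:direct}
  For $U\subset\R^3$, the row sums of $\chi_U$ on~$Q$ can be computed in
  time $O(|U|\log m+|U|\,k\log^4n)$.
\end{lem}
\begin{proof}
  The bottom-vertex triangulation of $\CH(U)$ has $O(|U|)$
  simplices~$\sigma$, counting all dimensions. Fix a pair $(p,q)$. The
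  witnesses in $\CH(U)$ form a convex set. It deformation retracts to
  the subcomplex spanned by the witness vertices, by scaling the
  barycentric coordinates of the other vertices down to zero and
  renormalizing. So this subcomplex is contractible if $\chi_U(p,q)=1$,
  and is empty otherwise. Its Euler characteristic gives
  \[
    \chi_U=\sum_\sigma(-1)^{\dim\sigma}
    \prod_{x\text{ vertex of }\sigma}\chi_{\{x\}}.
  \]
  Each product has at most four factors, and nested applications of
  Observation~\ref{obs:cheap}(i) decompose it in time $O(k\log^4n)$.
\end{proof}

\subsection{Light sites and heavy sites}
\label{ssec:heavy}

Fix $0<\delta<1$. We choose a constant $t=2b$, with $b\geq2$, so large
that $t\leq b^{1+\delta}$ and that the crossing number in
Lemma~\ref{lem:partition} is at most $\kappa=b^{2/3+\delta}$. Applying
that lemma recursively, until fewer than $t$ sites remain, gives a
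\emph{partition tree} for~$Q$ in time $O(k\log k)$. Let $Q_v$ be the set
of sites at node~$v$. A node at depth~$j$ has at most $k/b^j$ sites, so
the depth is at most $L=\log_bk$.

For an inner node~$v$, let $G_v$ be the set of vertices of the simplices
of its children. These are at most $5t$ points of~$\R^4$, which we
regard as affine functions on~$\R^3$. Given a set $R\subset\R^3$, we
call~$v$ \emph{bad} for~$R$ if the difference of two functions in~$G_v$
takes both a positive and a negative value on~$R$. Otherwise $v$ is
\emph{good}, and the relation ``$g\leq g'$ everywhere on~$R$'' is a
total preorder on~$G_v$. A site is \emph{heavy} for~$R$ if it belongs to
more than $\delta L$ bad nodes, and \emph{light} otherwise. We write
$Q(R)$ for the set of heavy sites.

Let $H(Q)$ be the multiset that contains $|Q_v|$ copies of the plane
$\{x\mid g(x)=g'(x)\}$ for every inner node~$v$ and every pair
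$g,g'\in G_v$ with non-constant difference. Its size is at most
$25t^2kL$.

\begin{lem}
  \label{lem:heavy}
  If at most $|H(Q)|/r$ members of $H(Q)$ cross~$R$, then
  $|Q(R)|\leq ck/r$, where $c=25t^2/\delta$.
\end{lem}
\begin{proof}
  A bad node~$v$ contributes at least $|Q_v|$ planes that cross~$R$.
  Hence
  $\delta L\,|Q(R)|\leq\sum_{v\text{ bad}}|Q_v|\leq25t^2kL/r$.
\end{proof}

The constant $c$ does not depend on~$r$, and we will later choose $r$
much larger than~$c$. We now show that pairs involving a light site are
easy, however many locations lie in~$R$.

\begin{lem}
  \label{lem:light}
  Let $U\subseteq R$ be searchable, and suppose that the bad nodes
  for~$R$ are known. Consider the function that is zero on
  $Q(R)\times Q(R)$ and equals~$\chi_U$ elsewhere on $Q\times Q$. It has
  a decomposition of cost $O(k^{5/3+4\delta})$ that can be found in time
  $O(k^{5/3+4\delta}\log m)$.
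\end{lem}
\begin{proof}
  We treat the pairs $(p,q)$ with $q$ light. The pairs with $q$ heavy
  and $p$ light are treated in the same way, exchanging the roles of $p$
  and~$q$ and reversing the inequalities.

  Fix $p\in Q$, and call an affine function~$g$ \emph{high} if
  $g(x)>f_p(x)$ for some $x\in U$. This can be tested in time
  $O(\log m)$, and $\chi_U(p,q)=1$ exactly if $f_q$ is high. We search
  the tree, starting by entering the root.

  At a leaf, we output the block $\{p\}\times\{q\}$ for each light
  site~$q$ with high~$f_q$. At a bad node we enter all children, unless
  the path from the root up to and including this node has more than
  $\delta L$ bad nodes. In that case all its sites are heavy, and we
  enter none. At a good node, the simplex of each child has a smallest
  vertex~$g^-$ and a largest vertex~$g^+$ in the preorder, and all
  sites~$q$ of the child satisfy $g^-\leq f_q\leq g^+$ on~$U$. If $g^-$
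  is high, then so are all these~$f_q$, and we \emph{record}~$p$ at the
  child. If $g^+$ is not high, then none of them is, and we skip the
  child. Otherwise we enter it.

  We claim that at most $\kappa$ children of a good node are entered.
  Let $g^*$ be the smallest of their vertices~$g^+$. Since $g^*$ is
  high, there are $x\in U$ and $y\in\R$ with $f_p(x)<y<g^*(x)$. For
  every entered child,
  \[
    g^-(x)\leq f_p(x)<y<g^*(x)\leq g^+(x).
  \]
  The single hyperplane $\{g\mid g(x)=y\}$ therefore crosses the
  simplices of all entered children, which proves the claim.

  Now place one unit of mass at the root. Let each good node pass a
  fraction $1/\kappa$ of its mass to each entered child, and each bad
  node a fraction~$1/t$. The mass arriving at any depth is at most one.
  An entered node has at most $\delta L$ bad proper ancestors, so at
  depth~$j$ it receives at least $\kappa^{-j}t^{-\delta L}$. The number
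  of nodes entered at depth~$j$ is thus at most
  \[
    \kappa^jt^{\delta L}\leq b^{2j/3}k^{\delta}k^{\delta(1+\delta)}
    \leq b^{2j/3}k^{3\delta}.
  \]
  All $k$ searches together enter $O(k^{5/3+3\delta})$ nodes. This also
  bounds the cost of the blocks output at leaves.

  Finally, let $A_v$ be the set of sites recorded at a node~$v$ of
  depth~$j$. Split $A_v$ into as few groups of at most
  $\lceil k/b^j\rceil$ sites as possible, and output the product of each
  group with the set of light sites of~$v$. Depth~$j$ has at most
  $t^j\leq b^jk^\delta$ nodes, and for these
  $\sum_v|A_v|=O(k^{1+3\delta}b^{2j/3})$. It therefore yields
  $O(k^{3\delta}b^{5j/3})$ blocks of size $O(k/b^j)$, of total cost
  $O(k^{5/3+3\delta})$. Summing over the $O(\log k)$ depths completes
  the proof.
\end{proof}

\subsection{Coplanar locations}

A plane meets the boundary of a convex polygon in only a few places.
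Cutting the polygon into $O(r)$ arcs is therefore enough to apply
Lemma~\ref{lem:heavy}.

\begin{lem}
  \label{lem:coplanar}
  If $U\subset\R^3$ lies in a plane, then $\chi_U$ is cheap after
  $O(|U|\log m)$ preprocessing time.
\end{lem}
\begin{proof}
  We store the vertices of $\CH(U)$ in an array in cyclic order, and
  call a contiguous subarray an \emph{arc}. An arc is the vertex set of
  a convex polygon, so it is searchable by binary search. We show how to
  decompose~$\chi_R$ on~$Q$ for any arc~$R$. If $k$ is below a constant,
  we test all pairs. Otherwise we build the partition tree for~$Q$, with
  $\delta=\eps/4$, and the multiset $H=H(Q)$.

  For a plane of~$H$, the sign ($-$, $0$, or~$+$) of its defining
  function changes at no more than four edges between consecutive points
  of~$R$. We find these edges by binary search and charge one unit to
  each. Both ends of~$R$ are declared \emph{breakpoints}. We scan the
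  charged edges in order. Whenever the charge accumulated since the last
  breakpoint exceeds $|H|/r$, both ends of the current edge become
  breakpoints. This happens at most $4r$ times. Apart from these single
  edges, the breakpoints cut~$R$ into at most $4r+1$ arcs~$R_i$, each
  crossed by at most $|H|/r$ planes.

  Let $Z$ be the set of breakpoints, and $Z_i$ the set of ends of~$R_i$.
  We claim that
  \[
    \chi_R=\chi_Z+\sum_i(\chi_{R_i}-\chi_{Z_i}).
  \]
  Indeed, the witnesses for a pair form a cyclic interval in~$R$. If it
  contains a breakpoint, then every $R_i$ with a witness has one
  in~$Z_i$, and both sides are~$1$. Otherwise the interval is empty, and
  both sides are~$0$, or it lies strictly inside one~$R_i$, and both
  sides are~$1$.

  The functions $\chi_Z$ and $\chi_{Z_i}$ are cheap by
  Observation~\ref{obs:cheap}. For each~$i$ we find the bad nodes
  for~$R_i$, in time $O(\log m)$ per node, and apply
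  Lemma~\ref{lem:light} to~$\chi_{R_i}$. It remains to
  decompose~$\chi_{R_i}$ on~$Q(R_i)$, which we do recursively. By
  Lemma~\ref{lem:heavy}, both the cost and the running time divided
  by~$\log m$ satisfy
  \[
    T(k)\leq(4r+1)\,T(ck/r)+O(k^{5/3+\eps}).
  \]
  Choosing the constant $r$ with $(4r+1)(c/r)^{5/3}\leq1/2$ gives
  $T(k)=O(k^{5/3+\eps})$.
\end{proof}

\subsection{Confined pairs}

Let $E$ be the union of the vertices and edges of $\CH(S)$, and let
$E(p,q)$ be the set of witnesses for $(p,q)$ in~$E$. If $E(p,q)$ is not
empty, then it is connected and contains a vertex. To see this, start at
any witness and follow its edge to a vertex without increasing
$f_p-f_q$. Continue as in the simplex method to the face of $\CH(S)$ on
which $f_p-f_q$ is minimal. The graph of that face is connected.

For an open tetrahedron~$\Delta$, let $W_\Delta$ be the set of vertices
of $\CH(S)$ in~$\Delta$. Let $N_\Delta$ be the set of points where the
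edges incident to~$W_\Delta$ meet the boundary of~$\Delta$. Each such
edge contributes at most one point. Edges that merely pass
through~$\Delta$ are ignored, so
\[
  |W_\Delta\cup N_\Delta|\leq m_\Delta:=\sum_{w\in W_\Delta}(1+\deg w).
\]
The graph of $\CH(S)$ is planar, and so the numbers~$m_\Delta$ add up
to~$O(m)$ over any family of disjoint tetrahedra. We define
\[
  \psi_\Delta=\chi_{W_\Delta\cup N_\Delta}-\chi_{N_\Delta}.
\]
Thus $\psi_\Delta(p,q)$ is~$1$ if $W_\Delta$ contains a witness and
$N_\Delta$ does not, and is~$0$ otherwise. A path in~$E$ that starts
in~$W_\Delta$ cannot leave~$\Delta$ without meeting~$N_\Delta$. It
follows that $\psi_\Delta(p,q)=1$ exactly if $E(p,q)$ is non-empty and
contained in~$\Delta$. We then say that the pair is \emph{confined}
to~$\Delta$.

\begin{lem}
  \label{lem:split}
  Let $\Delta_1,\dots,\Delta_\ell$ be disjoint open tetrahedra
  in~$\Delta$, and let
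  $Z=\bigl(W_\Delta\setminus\bigcup_i\Delta_i\bigr)\cup\bigcup_iN_{\Delta_i}$.
  Then
  \[
    \psi_\Delta=\sum_{i=1}^{\ell}\psi_{\Delta_i}
    +\chi_{Z\cup N_\Delta}-\chi_{N_\Delta}.
  \]
\end{lem}
\begin{proof}
  The set $Z$ is disjoint from every~$\Delta_i$. It lies in
  $\CH(W_\Delta\cup N_\Delta)$, since each of its points is
  in~$W_\Delta$, or lies in the closure of~$\Delta$ on an edge incident
  to~$W_\Delta$. Fix a pair of sites.

  If $N_\Delta$ contains a witness, then the pair is confined to none of
  the tetrahedra, and both sides are~$0$. If $W_\Delta\cup N_\Delta$
  contains no witness, then neither does~$Z$ or any~$W_{\Delta_i}$, and
  again both sides are~$0$.

  In the remaining case $\psi_\Delta=1$ and $\chi_{N_\Delta}=0$. If $Z$
  contains a witness, then the pair is confined to no~$\Delta_i$, and
  the right side is~$1$. Otherwise a witness in~$W_\Delta$ lies in
  some~$\Delta_i$, and $N_{\Delta_i}$ contains no witness. The pair is
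  then confined to this~$\Delta_i$ and to no other, and the right side
  is again~$1$.
\end{proof}

\section{Computing the skyline in~$\R^3$}
\label{sec:algo}

We now combine these tools into a recursive algorithm. By
Lemma~\ref{lem:reduce} we may assume $m\leq n^2$, at an additive cost of
$O(m\log n)$. We compute $\CH(S)$ and fix a small $\delta>0$, which
determines the constants $t$ and~$c$ of Section~\ref{ssec:heavy}.

A \emph{subproblem} consists of a set~$Q$ of $k$ sites and an open
tetrahedron~$\Delta$, given with the list~$W_\Delta$. It asks for the
row sums of~$\psi_\Delta$ on~$Q$. We start with $Q=P$ and a tetrahedron
containing~$S$. Here $N_\Delta$ is empty and $\psi_\Delta=\chi_S$, so
by~\eqref{eq:count} the answer tells us how many sites dominate each
site.

To solve a subproblem, we build the partition tree for~$Q$ and apply
Lemma~\ref{lem:cutting} with $D=3$, $X=W_\Delta$, $H=H(Q)$, and a large
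constant~$r$. Let $\Delta_1,\dots,\Delta_\ell$ be the full-dimensional
simplices obtained, so that $\ell=O(r^2\log^3r)$. In time $O(m_\Delta)$
we list $N_\Delta$, the sets $W_{\Delta_i}$ and~$N_{\Delta_i}$, and the
set~$Z$. We then compute the row sums of each term in
Lemma~\ref{lem:split}.

Consider first the terms $\chi_{Z\cup N_\Delta}$ and~$\chi_{N_\Delta}$.
Every point of $Z\cup N_\Delta$ lies on the boundary of~$\Delta$, on the
boundary of some~$\Delta_i$, or in one of the lower-dimensional
simplices of the cover. So this set is contained in a constant number of
known planes. By Lemma~\ref{lem:coplanar} and
Observation~\ref{obs:cheap}(iii), both terms are cheap after
$O(m_\Delta\log m)$ preprocessing.

Consider next a term~$\psi_{\Delta_i}$, and let $R_i$ be the closure
of~$\Delta_i$. We find the bad nodes for~$R_i$ in constant time per
node. We make the two subsets $W_{\Delta_i}\cup N_{\Delta_i}$
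and~$N_{\Delta_i}$ of~$R_i$ searchable, and apply Lemma~\ref{lem:light}
to both. This accounts for all pairs except those in
$Q(R_i)\times Q(R_i)$. Their contribution is the answer to the
subproblem $(Q(R_i),\Delta_i)$, and by Lemma~\ref{lem:heavy} this
subproblem has at most $ck/r$ sites.

Apart from the recursive calls, we have spent time
$O\bigl((k^{5/3+4\delta}+m_\Delta)\log m\bigr)$. Put $\rho=r/c$. Since
$c$ does not depend on~$r$, we can choose $r$ so large that $\rho\geq2$
and $\ell\leq\rho^{2+\delta}$. Depth~$j$ of the recursion then has at
most $\rho^{(2+\delta)j}$ subproblems, each with at most $n/\rho^j$
sites. Their tetrahedra are disjoint, so their numbers $m_\Delta$ add up
to~$O(m)$.

Let $\mu=m^{3/4}/n^{1/2}$, and note that $\mu\leq n$. We stop at the
first depth $J\geq0$ with $\rho^J\geq\mu$, and solve the subproblems
there by applying Lemma~\ref{lem:direct} to $W_\Delta\cup N_\Delta$ and
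to~$N_\Delta$. The time spent at depth~$J$ is
\[
  O\Bigl(m\log m+\frac{mn}{\mu}\log^4n\Bigr)
  =O\bigl(m\log m+n^{3/2}m^{1/4}\log^4n\bigr).
\]
At each of the $O(\log n)$ depths $j<J$ we have $\rho^j<\mu$, and
therefore
\[
  \rho^{(2+\delta)j}\Bigl(\frac{n}{\rho^j}\Bigr)^{5/3+4\delta}
  \leq\mu^{1/3}n^{5/3+4\delta}=n^{3/2+4\delta}m^{1/4}.
\]
The time spent at such a depth is
$O\bigl((n^{3/2+4\delta}m^{1/4}+m)\log m\bigr)$. Finally, $m\leq n^2$
implies $m\leq n^{3/2}m^{1/4}$ and $\log m=O(\log n)$. Taking
$\delta=\eps/5$, we have proved our main result.

\begin{theo}
  \label{theo:space}
  For every $\eps>0$, the skyline points of $n$ sites with respect to
  $m$ locations in~$\R^3$ can be found deterministically in time
  \[
    O\bigl(n^{3/2+\eps}m^{1/4}+m\log n\bigr)=O\bigl((n+m)^{7/4+\eps}\bigr).
  \]
  Within the same time we can count, for every site, the sites that
  dominate it. No general position assumption is needed.
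\end{theo}

\section{Computing the skyline in the plane}
\label{sec:plane}

We now let $d=2$ and write $h$ for the number of skyline points. We use
two published results. The first is the $O((n+m)\log(n+m))$-time
algorithm of Bhattacharya et al.~\cite{bbcdks}. Together with
Lemma~\ref{lem:reduce}, it takes time $O((n+m)\log n)$. The second is
Matou\v{s}ek's partition theorem~\cite{mat92}. For fixed $\beta<1$ and
$r\leq n^\beta$, it splits $n$ points in~$\R^3$ into $O(r)$ classes of
$O(n/r)$ points in time $O(n\log r)$. Each class is enclosed in a
simplex, and every plane crosses $O(r^{2/3})$ of the simplices.
Following Chan~\cite{chan}, we tune~$r$ to a guess of the output size.

\begin{lem}
  \label{lem:guess}
  Given an integer $\eta$ with $m\leq\eta\leq n^{1/11}$, in time
  $O(n\log\eta)$ we can either find all skyline points or conclude that
  $h>\eta$.
\end{lem}
\begin{proof}
  Let $z$ be the centroid of~$S$. In each round we report a remaining
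  site~$p$ that minimizes~$f_p(z)$, and delete $p$ and all sites it
  dominates. We stop after $\eta$ rounds, or when no site remains. A
  skyline point is deleted only when it is reported. Conversely, suppose
  a reported site~$p$ were dominated by~$q$. Then $f_q(z)<f_p(z)$, so
  $q$ was deleted in an earlier round, and by transitivity so was~$p$.
  Hence only skyline points are reported.

  We partition the lifted sites with $r=\eta^9$, and store the minimizer
  of each class. Whether $p$ dominates~$q$ depends only on the position
  of~$f_q$ relative to the $m$ planes $\{g\mid g(s)=f_p(s)\}$, for
  $s\in S$. A class whose simplex is crossed by none of them is kept or
  deleted as a whole. We scan the $O(mr^{2/3})$ other classes and the
  class of~$p$, spending $O(m)$ time per site and updating their
  minimizers. A round takes time
  $O(mr+m^2n/r^{1/3})=O(\eta^{10}+n/\eta)$, so all rounds together take
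  time~$O(n)$.
\end{proof}

\begin{theo}
  \label{theo:plane}
  The $h$ skyline points of $n$ sites with respect to $m$ locations in
  the plane can be found in time $O(n\log(hm)+m\log n)$. Conversely, let
  $n,m\geq2$ and $1\leq h\leq n$. Every algebraic computation tree for
  the problem takes $\Omega(n\log(hm)+m\log n)$ steps on some input with
  $n$~sites, $m$~locations, and at most $h$ skyline points.
\end{theo}
\begin{proof}
  We apply Lemma~\ref{lem:guess} with $\eta=m,m^2,m^4,\dots$ until it
  succeeds or $\eta>n^{1/11}$. The last value of~$\eta$ is at most
  $\max(m,h^2)$, so the attempts take time $O(n\log(hm))$. If none
  succeeds, then $\log n=O(\log(hm))$, and we can afford the
  $O((n+m)\log n)$-time algorithm.

  For the lower bound we use Ben-Or's theorem~\cite{benor}: a subset
  of~$\R^\nu$ decided by a tree of depth~$T$ has $2^{O(T+\nu)}$
  connected components. We fix all but $\nu$ of the input points, and
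  let the others move on disjoint, rationally parametrized conics. We
  arrange that the skyline is a prescribed set of at most $h$ sites
  exactly if each moving point lies in a certain proper subset of its
  conic, with at least $\gamma\geq1$ components. Suppose a tree takes at
  most $T$ steps on these inputs. Cutting it off at depth~$T$ lets us
  decide a set with at least $\gamma^\nu$ components in $T+O(\nu)$
  steps. We also have $T=\Omega(\nu)$, since every moving point must be
  read. Hence $T=\Omega(\nu\log(\gamma+1))$. We give three such
  constructions.

  First, replacing $h$ by $\min(h,\lfloor n/2\rfloor)$, we may assume
  $h\leq n/2$. Let $S$ consist of $s_1$, $s_2$, and $m-2$ points between
  them, so that only the distances to $s_1$ and~$s_2$ matter. Fix $h$
  sites on the upper half of an ellipse with foci $s_1$ and~$s_2$, and
  let the other sites move on slightly larger confocal ellipses. The
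  fixed sites minimize the sum of the two distances, so they are skyline
  points. They are the only ones exactly if each moving site is
  dominated by a fixed one. This restricts it to at least $h$ short
  disjoint arcs, and gives the bound $\Omega(n\log h)$.

  Second, let $S$ be $m$ equally spaced points on the unit circle. Fix
  one site at the origin~$o$, and let the others move on circles
  around~$o$ with radii slightly below~$2$. The origin dominates~$q$
  exactly if $2\,q\cdot s\leq q\cdot q$ for all $s\in S$, that is, if
  $q$ avoids $m$ short arcs. Prescribing the skyline~$\{o\}$ gives
  $\Omega(n\log m)$.

  Third, let the sites be $o$ and $n-1$ equally spaced points on the
  circle of radius~$2$ around it. Fix one location at~$o$, and let the
  others move on circles around~$o$ with radii slightly above~$1$. The
  skyline is~$\{o\}$ exactly if each moving location avoids $n-1$ short
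  arcs. This gives $\Omega(m\log n)$.
\end{proof}

\section{Hardness in higher dimensions}
\label{sec:hard}

Our reductions place the sites in two tiny clusters, and most locations
close to the bisector of the clusters.

\begin{lem}
  \label{lem:embed}
  Fix $d\geq2$. Let $X\subset\mathbb{Z}^{d-1}$ be a finite set with
  integer weights~$w(x)$. Let $\mathcal{F}$ and $\mathcal{G}$ be finite
  families of affine functions on~$\R^{d-1}$ with integer coefficients,
  with distinct gradients within each family. In linear time we can
  construct an instance in~$\R^d$ with one site per function and
  $|X|+2(d-1)$ locations, such that the site of $F\in\mathcal{F}$ is
  dominated if and only if some $G\in\mathcal{G}$ satisfies
  $F(x)+G(x)+w(x)\geq0$ for all $x\in X$.
\end{lem}
\begin{proof}
  Let $M\geq1$ bound the absolute values of all given integers, and let
  $\tau$ be a sufficiently small constant times~$M^{-2}$. For
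  $F(x)=\alpha\cdot x+\alpha_0$, for $G(x)=\beta\cdot x+\beta_0$, and
  for $x\in X$, we create the sites and the location
  \[
    p_F=(-\tau\alpha,\,-1-\tau\alpha_0),\qquad
    q_G=(\tau\beta,\,1-\tau\beta_0),\qquad
    s_x=\bigl(x,\,\tau(2w(x)+1)/4\bigr).
  \]
  Then
  \[
    f_{p_F}(s_x)-f_{q_G}(s_x)
    =2\tau\bigl(F(x)+G(x)+w(x)+\tfrac12\bigr)+O(\tau^2M^2).
  \]
  So $q_G$ is strictly closer to~$s_x$ than~$p_F$ if
  $F(x)+G(x)+w(x)\geq0$, and strictly farther otherwise.

  We add the locations $(\pm10Me_i,1)$ for the unit vectors~$e_i$
  of~$\R^{d-1}$. At these, $f_{q_G}=-1+O(\tau M^2)$ and
  $f_{p_F}=3+2\tau(2\alpha_0\pm10M\alpha_i)+O(\tau^2M^2)$. They are
  therefore closer to every~$q_G$ than to any~$p_F$. Moreover, if the
  gradients of $F$ and~$F'$ differ in coordinate~$i$, then
  $f_{p_F}-f_{p_{F'}}$ has opposite signs at the two locations
  for~$e_i$. Hence no $p_{F'}$ dominates~$p_F$, and the claim follows.
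\end{proof}

\begin{theo}
  \label{theo:hard}
  The min-plus product of two $\nu\times\nu$ matrices with polynomially
  bounded integer entries reduces, in time $O(\nu^2\log\nu)$, to
  $O(\log\nu)$ skyline problems in~$\R^3$ with $n,m=O(\nu^2)$. Detecting
  a $4$-clique in a graph with $\nu$ vertices reduces, in
  time~$O(\nu^2)$, to one skyline problem in~$\R^7$ with $n,m=O(\nu^2)$.
\end{theo}
\begin{proof}
  Let $A$ and $B$ be the matrices. As in~\cite{vww}, we perform binary
  search on all entries of the product at once. It thus suffices to
  decide, for a third matrix~$C$ and every $(i,k)$, whether
  $A_{ij}+B_{jk}\leq C_{ik}$ for some~$j$. Let $K\geq1$ bound the
  absolute values of all entries, and put $\lambda=4K$ and
  $\Lambda=4\lambda\nu$. Let $X$ consist of the points
  $(4i+\sigma,4j+\sigma)$, for $1\leq i,j\leq\nu$ and $\sigma=\pm1$,
  with weight $-2\Lambda-A_{ij}$. Define
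  \begin{align*}
    F_{ik}(x)&=\Lambda(x_1-4i)^2+\lambda k(x_1-4i)+C_{ik},\\
    G_{jl}(x)&=\Lambda(x_2-4j)^2-\lambda l(x_2-4j)-B_{jl}.
  \end{align*}
  After moving the terms $\Lambda x_1^2$ and $\Lambda x_2^2$ into the
  weights, these functions are affine with distinct gradients, and
  Lemma~\ref{lem:embed} applies. At the two points with indices $(i,j)$,
  the sum $F_{ik}+G_{jl}+w$ equals
  \[
    \sigma\lambda(k-l)+C_{ik}-A_{ij}-B_{jl}.
  \]
  This is non-negative for both signs exactly if $k=l$ and
  $A_{ij}+B_{jk}\leq C_{ik}$. At every other point of~$X$ we have
  $Y=(x_1-4i)^2+(x_2-4j)^2\geq10$, and the sum is at least
  $\Lambda(Y-2)-\lambda\nu Y-3K>0$. So the site of~$F_{ik}$ is dominated
  exactly if the answer for $(i,k)$ is yes.

  For the second claim, let the vertices be $1,\dots,\nu$. For each
  ordered pair $(y,z)$ of equal or non-adjacent vertices, we put
  $(y,y^2,y^3,z,z^2,z^3)$ into~$X$, with weight $y^4+z^4-1$. Each
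  edge~$ij$ gives the functions
  \[
    F_{ij}=(y-i)^2(y-j)^2-y^4,\qquad G_{ij}=(z-i)^2(z-j)^2-z^4.
  \]
  They are affine in the six coordinates, and their gradients determine
  the edge. The sum $F_{ij}+G_{kl}+w$ is negative exactly if
  $y\in\{i,j\}$ and $z\in\{k,l\}$. So the site of~$F_{ij}$ is dominated
  exactly if the edge~$ij$ lies in a $4$-clique.
\end{proof}

\section{Conclusions}
\label{sec:conclude}

We have shown that spatial skylines in~$\R^3$ can be computed in truly
subquadratic time, and have found the exact complexity of the planar
problem in terms of $n$, $m$, and~$h$.

The best exponent in~$\R^3$ remains open. For $m=n$, it lies between
half the exponent of the min-plus product and~$7/4$. We have not been
able to reach the natural target of~$3/2$. Our algorithm counts all
dominating sites, and a faster one might exploit that a single one is
enough to rule a site out.

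In~$\R^4$ the convex hull of~$S$ can have $\Theta(m^2)$ edges, and our
analysis no longer applies. By Theorem~\ref{theo:hard}, a truly
subquadratic algorithm in~$\R^7$ would detect $4$-cliques in time
$O(\nu^{4-\eps})$, which to our knowledge has been achieved only with
fast matrix multiplication. It would be interesting to know whether
geometric methods can break the quadratic barrier in dimensions four to
six.

\end{document}
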